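\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Per}{\mathrm{Per}}
\DeclareMathOperator{\dive}{div}

\title[Flatness of stable $s$-minimal cones in $\R^2$]
{A short proof of the flatness of stable $s$-minimal cones in $\R^2$ for $s\sim 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Caselli's theorem that, for small $s$, a planar cone which is stationary for the $s$-perimeter and stable away from its vertex is a half-plane. The key fact is that the unit normals to the boundary rays add up to a vector of length at most $2$. We use neither a BV-estimate nor the sharp Hardy inequality, and we assume no regularity of the cone.
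\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note, we give a short proof of a theorem of Caselli \cite{Cas}: when $s$ is small, stability away from the vertex forces an $s$-minimal cone in the plane to be flat. Some restriction on $s$ is necessary, because the cross $\{x_1x_2>0\}$ is stable away from the origin once $s$ exceeds a threshold \cite{GQWZ}.

The following table places the theorem among the known flatness results.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|}
\hline
 & \textbf{Assumption on the cone} & \textbf{Values of $s$}\\ \hline
\cite{SV} & Minimizer in $\R^2$ & all\\ \hline
\cite{CSV} & Stable under rearrangements in $\R^2$, vertex included & all\\ \hline
\cite{Cas} & Stable in $\R^2\setminus\{0\}$ & near $0$\\ \hline
\cite{CCS}; \cite{Tsi}; \cite{Tho} & Stable in $\R^3$, smooth link & near $1$; near $0$; all\\ \hline
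\cite{DSTV} & Stable in $\R^n$, $3\le n\le 7$, smooth link & near $1$\\ \hline
\end{tabular}
\end{center}

\smallskip
Let $s\in(0,1)$ and $K(z)=|z|^{-2-s}$. The $s$-perimeter \cite{CRS} of a measurable set $E\subset\R^2$ in a bounded open set $\Omega$ is
\[
\Per_s(E,\Omega)=\frac12\iint_{(\R^2\times\R^2)\setminus(\Omega^c\times\Omega^c)}|\chi_E(x)-\chi_E(y)|\,K(x-y)\,dx\,dy .
\]
A \emph{cone} is a measurable set with $\lambda E=E$ for all $\lambda>0$. As usual, we identify sets that differ by a null set, and we exclude the trivial cones $\emptyset$ and $\R^2$.

\begin{definition}[Stationarity and stability]
Let $\phi_t$ be the flow of $X\in C^2_c(\Omega;\R^2)$, and let $\delta\Per_s(E,\Omega)[X]$ and $\delta^2\Per_s(E,\Omega)[X]$ be the first two derivatives of $\Per_s(\phi_t(E),\Omega)$ at $t=0$. We call $E$ $s$-minimal in an open set $\mathcal U$ if $\Per_s(E,\Omega)<\infty$ and $\delta\Per_s(E,\Omega)[X]=0$ for all bounded Lipschitz domains $\Omega\Subset\mathcal U$ and all such $X$. We call it stable in $\mathcal U$ if, in addition, $\delta^2\Per_s(E,\Omega)[X]\ge0$ for all these $\Omega$ and $X$.
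\end{definition}

We prove the main theorem of \cite{Cas} in the following form.

\begin{theorem}\label{thm:main}
Set $s_\circ=1/100$. If $0<s<s_\circ$, every cone $E\subset\R^2$ that is $s$-minimal and stable in $\R^2\setminus\{0\}$ is a half-plane.
\end{theorem}

The proof is contained in Sections \ref{sec:prelim} and \ref{sec:proof}. In Section \ref{sec:index} we also recover the corollary drawn in \cite{Cas}. Here $E$ has \emph{finite Morse index} in $\mathcal U$ if the spaces of vector fields on which $\delta^2\Per_s(E,\Omega)$ is negative definite have dimension bounded independently of $\Omega\Subset\mathcal U$.

\begin{corollary}\label{cor:index}
In Theorem \ref{thm:main}, stability can be replaced by finite Morse index in $\R^2\setminus\{0\}$.
\end{corollary}

In the Appendix, a better test function extends both statements to every $s\in(0,1/2]$.

\subsection{On this proof and the earlier ones}

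As in \cite{Cas}, we insert a radial function in the stability inequality and exploit the degeneration of Hardy's inequality as $s\to0$. This strategy is Caselli's; Hardy's inequality had been used for stable $s$-minimal cones in \cite{CCS}.

For a cone with $N$ sectors, the Sobolev side of the stability inequality is at most of order $N^2$. In \cite{Cas}, the curvature side is bounded below by a quantity of order $N$. The missing factor is recovered by playing the bound $N\le C/s$, which comes from tracking constants in the BV-estimate of \cite{CSV}, against the size $O(s^2)$ of the sharp Hardy constant.

Our observation is that no factor has to be lost. The normals to the $2N$ rays have a sum of length at most $2$, so for $N\ge2$ the curvature side is also at least of order $N^2$. Thus $N$ cancels, and a plain cutoff function gives the contradiction. The interaction between two rays is estimated by the triangle inequality alone.

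The closest later work is that of Tsiamis \cite{Tsi} and Thompson \cite{Tho}, whose classification arguments concern cones with smooth link in dimension $n\ge3$. In particular, our bound \eqref{eq:lower} is a planar counterpart of the Poincar\'e-type inequality for the normal in \cite[Proposition 4.4]{Tho}. There it is combined with an optimized stability inequality on the link, the Jacobi equation for the normal, and a lower bound for the measure of the link. None of these three is needed here.

Since $E$ is not assumed regular, we also have to know that $N$ is finite, although no bound on it is required. This could be deduced from the measure estimates for stationary sets of Wang, Wei and Wu \cite{WWW} (see also \cite{WW}). We prove it directly from the first variation in Lemma \ref{lem:finite}. That lemma can be skipped if $\partial E$ is $C^2$ away from the origin, which is the regularity under which the BV-estimate is stated in \cite{Cas}. The only external result we use is the general formula for the first two variations of $\Per_s$.

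\section{Preliminary tools}\label{sec:prelim}

We start with the variation formulas. Changing variables, $\Per_s(\phi_t(E),\Omega)$ is the integral defining $\Per_s(E,\Omega)$ with $K(x-y)$ replaced by
\begin{equation}\label{eq:pullback}
K(\phi_t(x)-\phi_t(y))\,\det D\phi_t(x)\,\det D\phi_t(y).
\end{equation}
For small $t$, the first two $t$-derivatives of \eqref{eq:pullback} are bounded by $CK(x-y)$, so we may differentiate under the integral. Hence $\delta\Per_s(E,\Omega)[X]=0$ reads
\begin{equation}\label{eq:weak}
\iint_{\R^2\times\R^2}|\chi_E(x)-\chi_E(y)|\,\Big(\dive_x\big(K(x-y)X(x)\big)+\dive_y\big(K(x-y)X(y)\big)\Big)\,dx\,dy=0,
\end{equation}
and this integral converges absolutely. For smooth sets one has the following; see also \cite{DPW}.

\begin{theorem}[{\cite[Theorem 6.1]{FFMMM}}]\label{thm:var}
Let $E\subset\R^2$ be a smooth open set with outer unit normal $\nu$ and $\int_{\partial E}(1+|y|)^{-2-s}d\sigma(y)<\infty$. Let $X\in C_c^\infty(\Omega;\R^2)$ and $\varphi=X\cdot\nu$. Then
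\begin{align*}
\delta\Per_s(E,\Omega)[X]&=\int_{\partial E}H_E\,\varphi\,d\sigma,\\
\delta^2\Per_s(E,\Omega)[X]&=Q(\varphi)+\int_{\partial E}H_E\,\big(\varphi\dive X-\dive_{\partial E}(\varphi X^{\top})\big)\,d\sigma,
\end{align*}
where $X^\top=X-\varphi\nu$, $H_E(x)=P.V.\int_{\R^2}(\chi_{E^c}-\chi_E)(y)K(x-y)\,dy$, and
\[
Q(\varphi)=\iint_{\partial E\times\partial E}\Big(|\varphi(x)-\varphi(y)|^2-|\nu(x)-\nu(y)|^2\varphi(x)^2\Big)K(x-y)\,d\sigma(x)\,d\sigma(y).
\]
\end{theorem}

By a routine approximation, these formulas also hold if $E$ is a finite union of sectors and $\Omega\Subset\R^2\setminus\{0\}$. Indeed, take a smooth set $F$ equal to $E$ outside $B_1$. Replacing $E$ by $\ep F$ only affects interactions between $\Omega$ and $B_\ep$, for which the kernel is bounded. The left-hand sides therefore change by $O(\ep^2)$, by \eqref{eq:pullback}, and the right-hand sides by $O(\ep)$, and we let $\ep\to0$. Consequently, if such a cone is $s$-minimal in $\R^2\setminus\{0\}$, then
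\begin{equation}\label{eq:EL}
H_E=0\ \text{ on }\partial E\setminus\{0\},\qquad \delta^2\Per_s(E,\Omega)[X]=Q(X\cdot\nu).
\end{equation}
Every $\varphi\in C_c^\infty(\partial E\setminus\{0\})$ is of the form $X\cdot\nu$, with $\Omega$ an annulus.

Next, we construct the test function. For $\xi:(0,\infty)\to\R$, write
\[
[\xi]^2=\int_0^\infty\!\!\int_0^\infty\frac{|\xi(r)-\xi(\rho)|^2}{|r-\rho|^{2+s}}\,dr\,d\rho .
\]

\begin{lemma}\label{lem:cutoff}
If $0<s<1/100$, there is $\xi\in C_c^\infty((0,\infty))$ with $[\xi]^2<\int_0^\infty\xi(r)^2\,r^{-1-s}\,dr$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth, with $\zeta=0$ on $(0,1]$, $\zeta=1$ on $[3,\infty)$ and $0\le\zeta'\le1$. Only pairs with $\min\{r,\rho\}<3$ contribute to $[\zeta]$, so
\[
[\zeta]^2\le 6\int_0^\infty\frac{\min\{h^2,1\}}{h^{2+s}}\,dh=\frac{12}{1-s^2}\le16 .
\]
For $R>3$, set $\xi(r)=\zeta(r)-\zeta(r/R)$. By scaling, $[\xi]\le(1+R^{-s/2})[\zeta]\le8$. On the other hand, $\xi=1$ on $[3,R]$, and $\int_3^R r^{-1-s}dr\to 3^{-s}/s>64$ as $R\to\infty$.
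\end{proof}

\subsection{Finiteness of the number of rays}

The next lemma holds for all $s\in(0,1)$ and does not use stability. We identify $\R^2$ with $\mathbb C$ and $\Sp^1$ with $\R/2\pi\mathbb Z$.

\begin{lemma}\label{lem:finite}
A cone $E$ that is $s$-minimal in $\R^2\setminus\{0\}$ is a finite union of sectors.
\end{lemma}

\begin{proof}
Let $u(\theta)=\chi_E(e^{\ii\theta})$ and $w(\theta,\tau)=|u(\theta)-u(\tau)|$. With $D=|1-te^{\ii h}|^2=(1-t)^2+4t\sin^2(h/2)$, set
\[
k(h)=\int_0^\infty\frac{t\,dt}{D^{1+s/2}},\qquad q(h)=-k'(h)=(2+s)\sin h\int_0^\infty\frac{t^2\,dt}{D^{2+s/2}} .
\]
We have $D\ge th\sin h$ for $0<h<\pi$, and $D\le3h^2$ for $1<t<1+h\le2$. Hence, for some $c>0$,
\begin{equation}\label{eq:kernel}
0<hq(h)\le3k(h)\ \text{ on }(0,\pi),\qquad q(h)\ge c\,h^{-2-s}\ \text{ on }(0,1].
\end{equation}
Moreover, $\int_0^\infty K(re^{\ii\theta}-\rho e^{\ii\tau})\rho\,d\rho=r^{-s}k(\tau-\theta)$. As $E$ has finite $s$-perimeter in $\{1<|x|<2\}$, it follows that $w(\theta,\tau)k(\tau-\theta)$ is integrable on $\Sp^1\times\Sp^1$.

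\smallskip
\noindent\textbf{Step 1: a conserved quantity.}
In \eqref{eq:weak}, take $X(re^{\ii\theta})=\eta(r)f(\theta)\,\ii re^{\ii\theta}$, with $f\in C^\infty(\Sp^1)$ and $0\le\eta\in C_c^\infty((1,2))$, $\eta\not\equiv0$. Then $\dive(gX)=\eta\,\partial_\theta(fg)$ for any function $g$. Integrating first in the two radii, and dividing by $\int\eta\, r^{1-s}dr$, we find
\[
\iint_{\Sp^1\times\Sp^1}w(\theta,\tau)\Big(\big(f'(\theta)+f'(\tau)\big)k(\tau-\theta)-\big(f(\tau)-f(\theta)\big)q(\tau-\theta)\Big)\,d\theta\,d\tau=0 .
\]
By symmetry we may restrict to $\tau=\theta+h$ with $0<h<\pi$. Writing $f(\tau)-f(\theta)=\int_\theta^\tau f'(z)\,dz$, the identity becomes $\int_{\Sp^1}f'(z)T(z)\,dz=0$, where
\[
T(z)=\int_0^\pi\big(w(z-h,z)+w(z,z+h)\big)k(h)\,dh-\iint_\Delta w(z-a,z+b)\,q(a+b)\,da\,db
\]
and $\Delta=\{a,b>0,\ a+b<\pi\}$. Both terms are in $L^1(\Sp^1)$ by the first bound in \eqref{eq:kernel}, which also justifies the use of Fubini's theorem. Since $f$ is arbitrary, $T$ is a.e.\ equal to a finite constant $T_0$.

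\smallskip
\noindent\textbf{Step 2: boundary points are separated.}
We have $k(h)\ge k(h)-k(\pi)=\int_0^{\pi-h}q(h+b)\,db$. Also, because $u$ takes only the values $0$ and $1$,
\[
w(z-a,z)+w(z,z+b)-w(z-a,z+b)=2\,w(z-a,z)\,w(z,z+b).
\]
Therefore, for a.e.\ $z$,
\[
T_0\ge2\iint_\Delta w(z-a,z)\,w(z,z+b)\,q(a+b)\,da\,db .
\]
Let $m^-_\ell(z)$ and $m^+_\ell(z)$ be the averages of $u$ on $(z-\ell,z)$ and on $(z,z+\ell)$. Restricting the last integral to $a,b<\ell\le1/2$ and using \eqref{eq:kernel}, we find $\ell_0>0$ such that
\begin{equation}\label{eq:product}
|m^-_\ell(z)-u(z)|\;|m^+_\ell(z)-u(z)|\le CT_0\,\ell^{s}\le\tfrac1{16}\qquad\text{for a.e.\ $z$ and all }\ell\le\ell_0 .
\end{equation}

Let $Z$ be the set of points of $\Sp^1$ having no neighborhood on which $u$ is a.e.\ constant. Any $z\in Z$ is a limit of points satisfying \eqref{eq:product} with $u=0$, and also of such points with $u=1$. The averages are continuous in $z$, so at $z\in Z$ both $m_\ell^-m_\ell^+$ and $(1-m_\ell^-)(1-m_\ell^+)$ are at most $1/16$. Thus
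\begin{equation}\label{eq:dichotomy}
\text{for $z\in Z$ and $\ell\le\ell_0$, one of $m^\pm_\ell(z)$ lies in $[0,\tfrac14]$ and the other in $[\tfrac34,1]$.}
\end{equation}
If $z$ and $z+\ell$ were both in $Z$ with $0<\ell\le\ell_0/2$, then \eqref{eq:dichotomy} at $z+\ell$ would give
\[
m^+_{2\ell}(z)=\tfrac12\big(m^-_\ell(z+\ell)+m^+_\ell(z+\ell)\big)\in[\tfrac38,\tfrac58],
\]
contradicting \eqref{eq:dichotomy} at $z$. Hence $Z$ is finite, and $u$ is a.e.\ constant on each arc of $\Sp^1\setminus Z$.
\end{proof}

\section{Flatness of stable cones for small \texorpdfstring{$s$}{s}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:finite}, $E$ is the cone over a union $A\subset\Sp^1$ of $N\ge1$ arcs with $M=2N$ distinct endpoints. Let $\Sigma_1,\dots,\Sigma_M$ be the boundary rays and $\nu_1,\dots,\nu_M$ their outer unit normals.

Suppose that $N\ge2$. The two normals of the sector over an arc $(\alpha,\beta)$ add up to $\ii e^{\ii\beta}-\ii e^{\ii\alpha}=-\int_\alpha^\beta e^{\ii\theta}d\theta$. Hence $\sum_j\nu_j=-\int_Ae^{\ii\theta}d\theta$, and the component of this vector in any direction is at most $\int_{\Sp^1}(\cos\theta)_+\,d\theta=2$. Since $M\ge4$,
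\begin{equation}\label{eq:normals}
\sum_{j,l=1}^M|\nu_j-\nu_l|^2=2M^2-2\Big|\sum_{j=1}^M\nu_j\Big|^2\ge2M^2-8\ge\frac32M^2 .
\end{equation}

Let $\varphi(x)=\xi(|x|)$, with $\xi$ from Lemma \ref{lem:cutoff}. For all $j,l$, the inequality $|x-y|\ge\big||x|-|y|\big|$ gives
\begin{equation}\label{eq:upper}
\iint_{\Sigma_j\times\Sigma_l}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{2+s}}\,d\sigma(x)\,d\sigma(y)\le[\xi]^2 .
\end{equation}
The inequality $|x-y|\le|x|+|y|$, together with $\int_0^\infty(r+\rho)^{-2-s}d\rho=r^{-1-s}/(1+s)$, gives
\begin{equation}\label{eq:lower}
\iint_{\Sigma_j\times\Sigma_l}\frac{|\nu_j-\nu_l|^2\,\varphi(x)^2}{|x-y|^{2+s}}\,d\sigma(x)\,d\sigma(y)\ge\frac{|\nu_j-\nu_l|^2}{1+s}\int_0^\infty\frac{\xi(r)^2}{r^{1+s}}\,dr .
\end{equation}
We sum \eqref{eq:upper} and \eqref{eq:lower} over $j,l$. By \eqref{eq:normals} and $1+s\le3/2$,
\begin{equation}\label{eq:negative}
Q(\varphi)\le M^2\left([\xi]^2-\int_0^\infty\frac{\xi(r)^2}{r^{1+s}}\,dr\right)<0 .
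\end{equation}
In view of \eqref{eq:EL}, this contradicts stability.

Hence $E$ is a single sector. Passing to the complement, we may assume that its opening is at most $\pi$. Then $E$ is contained in a half-plane $P$ with $\Sigma_1\subset\partial P$. At $x\in\Sigma_1\setminus\{0\}$ we have $H_E(x)=0$ by \eqref{eq:EL} and $H_P(x)=0$ by symmetry, so
\[
0=H_E(x)-H_P(x)=2\int_{P\setminus E}K(x-y)\,dy .
\]
Thus $E=P$.
\end{proof}

\section{Cones of finite index}\label{sec:index}

As in \cite{Cas,CFS}, we reproduce an unstable variation at widely separated scales.

\begin{proof}[Proof of Corollary \ref{cor:index}]
Stability was used above only to contradict \eqref{eq:negative}. So, if $E$ is not a half-plane, it is a finite union of sectors and $Q(\varphi)<0$ for some $\varphi\in C_c^\infty(\partial E\setminus\{0\})$. Fix $m\ge1$ and set $\varphi_j(x)=\lambda^{js/2}\varphi(\lambda^{-j}x)$ for $1\le j\le m$, so that $Q(\varphi_j)=Q(\varphi)$. For $j<l$ and $\lambda$ large, the supports of $\varphi_j$ and $\varphi_l$ are at distance at least $c\lambda^l$. The bilinear form of $Q$ then satisfies
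\[
Q(\varphi_j,\varphi_l)=-2\iint_{\partial E\times\partial E}\varphi_j(x)\varphi_l(y)K(x-y)\,d\sigma(x)\,d\sigma(y)=O\big(\lambda^{-(l-j)(1+s/2)}\big).
\]
Hence, for $\lambda$ large, $Q$ is negative definite on the span of $\varphi_1,\dots,\varphi_m$. Since $m$ is arbitrary, \eqref{eq:EL} shows that the index is infinite.
\end{proof}

\section{Appendix}

Outside Lemma \ref{lem:cutoff}, we only used that $s\le1/2$. Theorem \ref{thm:main} and Corollary \ref{cor:index} therefore hold for all $s\in(0,1/2]$, thanks to the next lemma. Its proof uses the usual near-extremals of Hardy's inequality (compare \cite[Theorem 2.1]{Tho}).

\begin{lemma}
The conclusion of Lemma \ref{lem:cutoff} holds for every $s\in(0,1/2]$.
\end{lemma}

\begin{proof}
Dilating a bump function, choose $\psi\in C_c^\infty(\R)$ with $\|\psi\|_{L^2}=1$ and $\|\psi'\|_{L^2}\le s/20$. Let $\xi(r)=r^{s/2}\psi(\log r)$. Then $\int_0^\infty\xi^2r^{-1-s}dr=1$, and the substitution $\rho=tr$ gives
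\[
[\xi]^2=2\int_0^1\frac{\|\psi-t^{s/2}\psi(\cdot+\log t)\|_{L^2}^2}{(1-t)^{2+s}}\,dt .
\]
Since $a|\log a|\le1-a$ for $a=t^{s/2}\in(0,1)$, the norm in the numerator is at most
\[
1-t^{s/2}+\frac{s}{20}\,t^{s/2}|\log t|\le\frac{11}{10}\big(1-t^{s/2}\big)\le\frac{11}{10}\big(1-t^{1/4}\big)\le\frac{11}{10}\cdot\frac{1-t}{3t^{1/4}} .
\]
The last step uses $1+t^{1/4}+t^{1/2}+t^{3/4}\ge3t^{1/4}$. As $(1-t)^{-s}\le(1-t)^{-1/2}$, we conclude that
\[
[\xi]^2\le\frac{121}{450}\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\frac{121\,\pi}{450}<1 . \qedhere
\]
\end{proof}

\begin{thebibliography}{FFMMM15}

\bibitem[CCS20]{CCS} X.~Cabr\'e, E.~Cinti and J.~Serra, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s\sim1$}, J. Reine Angew. Math. 764 (2020), 157--180.

\bibitem[CRS10]{CRS} L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

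\bibitem[Cas25]{Cas} M.~Caselli, \emph{Stable $s$-minimal cones in $\R^2$ are flat for $s\sim0$}, Nonlinear Anal. (2025); arXiv:2412.06318.

\bibitem[CFS23]{CFS} M.~Caselli, E.~Florit-Simon and J.~Serra, \emph{Yau's conjecture for nonlocal minimal surfaces}, arXiv preprint (2023).

\bibitem[CSV19]{CSV} E.~Cinti, J.~Serra and E.~Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. 112 (2019), 447--504.

\bibitem[DPW18]{DPW} J.~D\'avila, M.~del Pino and J.~Wei, \emph{Nonlocal $s$-minimal surfaces and Lawson cones}, J. Differential Geom. 109 (2018), 111--175.

\bibitem[DSTV26]{DSTV} S.~Dipierro, J.~Serra, R.~Tsiamis and E.~Valdinoci, \emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight}, arXiv:2611.17249.

\bibitem[FFMMM15]{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

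\bibitem[GQWZ26]{GQWZ} C.~Gui, Z.~Qian, J.~Wei and M.~Zhao, \emph{Stability and exponent transitions for nonlocal Lawson cones}, arXiv:2612.03721.

\bibitem[SV13]{SV} O.~Savin and E.~Valdinoci, \emph{Regularity of nonlocal minimal cones in dimension $2$}, Calc. Var. Partial Differential Equations 48 (2013), 33--39.

\bibitem[Tho26]{Tho} J.~Thompson, \emph{Stable, $s$-minimal cones in $\R^3$ are flat}, arXiv:2612.44703.

\bibitem[Tsi26]{Tsi} R.~Tsiamis, \emph{Stable $s$-minimal cones in $\R^3$ are flat for $s$ close to zero}, arXiv:2608.21340.

\bibitem[WW26]{WW} K.~Wang and Y.~Wang, \emph{Improvement of flatness for stationary nonlocal minimal surfaces}, arXiv:2612.16649.

\bibitem[WWW25]{WWW} K.~Wang, J.~Wei and K.~Wu, \emph{Quantitative stratification for the fractional Allen--Cahn equation and stationary nonlocal minimal surface}, arXiv preprint (2025).

\end{thebibliography}

\end{document}
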